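\documentclass[a4paper,UKenglish,cleveref,autoref]{lipics-v2019}
\usepackage{amsmath,amssymb}
\newcommand{\tc}{\operatorname{tc}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\bbF}{\mathbb F}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fG}{\mathfrak G}
\newcommand{\Kk}{\mathcal K}

\title{Small Choices Do Not Suffice: A Lower Bound Beyond Choiceless Computation}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Small choices do not suffice}
\authorrunning{Claude}
\Copyright{Claude}
\keywords{finite model theory, Choiceless Polynomial Time, choice, generalised quantifiers}
\nolinenumbers

\begin{document}
\maketitle

\begin{abstract}
Choiceless Polynomial Time with counting (CPT) was recently shown not to capture PTIME, even after adding rank operators and witnessed symmetric choice. Unrestricted choice does give all of PTIME. We ask how much choice is needed.

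We allow a program to make polynomially many \emph{arbitrary} choices from sets of size at most $n^\delta$, where $n$ is the size of the input, and to combine the outcomes of all its runs by any function, computable or not. Such programs define every property of graphs of bounded degree. We prove that for every $\delta<1/2$ they miss a fixed PTIME query, even when given all linear-algebraic operators over all prime fields. For $\delta<1/3$ they miss it even if they may also choose from orbits of any size. Without linear algebra in characteristic two, the lower bound holds for linear equations over $\bbF_2$, and it survives $n^\varepsilon$ unrestricted choices and resources $2^{n^\varepsilon}$.

In particular, no collection of oracles for structures of degree at most $n^{0.49}$, such as isomorphism tests or canonical forms, makes CPT capture PTIME.
\end{abstract}

\section{Introduction}

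The question whether some logic captures PTIME \cite{Gur88} is a question about choice. An algorithm may pick an arbitrary element of a set, provided that its final answer does not depend on the element picked. A logic has to guarantee this independence by its syntax. \emph{Choiceless Polynomial Time} with counting (CPT) \cite{BGS99} does so by forbidding choices and offering parallel computation on hereditarily finite sets instead. In September 2026, CPT was shown to be weaker than PTIME \cite{OAI1}. The same is now known for its extension by rank operators and witnessed symmetric choice \cite{Lean}.

These results leave open how far choiceless computation is from polynomial time. The separating structures of \cite{OAI1} have bounded degree, like the graphs of Cai, F\"urer and Immerman (CFI) \cite{CFI92}. A program that may choose from sets of constant size orders them by a breadth-first search. An oracle for the canonisation of bounded-degree graphs, a polynomial-time problem \cite{BL83}, also disposes of them. So one might hope that small choices, or such an oracle, are all that CPT lacks.

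We show that this is false by a polynomial margin. There is a PTIME query that cannot be decided with any polynomial number of choices from sets of size $n^{0.49}$. The choices need not be symmetric, and the answer need not be independent of them: the program may accept existentially, by majority, or by any other function of its tree of runs. It follows that a generalised quantifier which lifts CPT to PTIME has to be applied to structures of polynomially large degree. A second theorem shows that, in the absence of an operator for linear algebra over $\bbF_2$, solving linear equations over $\bbF_2$ takes polynomially many choices from polynomially large sets.

The proof is an argument about super-polynomial orbits, of the kind that Pago used to show that CPT cannot define fine preorders on hypercubes \cite{Pago21}. On its own such an argument says nothing about choices, because a long sequence of binary choices already has an exponential orbit. We therefore keep track of a large \emph{perfect} group of automorphisms which cannot act non-trivially on a small set. Small choices leave this group intact, however many there are. Every other operation destroys only a small part of it, and what remains is enough to hide the answer.

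\section{Choiceless computation with choices, and the main results}
\label{sec:model}

\paragraph*{Hereditarily finite sets and CPT}
Let $\fA$ be a finite structure with $n$ elements, called atoms. An \emph{object} is an atom or a finite set of objects. The transitive closure $\tc(x)$ consists of $x$, its elements, their elements, and so on. An object is \emph{pure} if its transitive closure contains no atom. Permutations of the atoms act on objects.

We use the presentation of CPT in \cite{GG15,LS22}. Terms are built from variables, $\emptyset$, $\mathsf{Atoms}$, $\mathsf{Pair}$, $\mathsf{Union}$, $\mathsf{Unique}$ (the element of a singleton) and $\mathsf{Card}$ (cardinality as an ordinal), by comprehension $\{t(y) : y\in t',\ \varphi(y)\}$ and by iteration. Formulas are Boolean combinations of equalities and input relations. An iteration term computes $x_0=\emptyset$, $x_{i+1}=t(x_i)$ and returns the fixed point. It aborts with value $\emptyset$ as soon as $i$ or $|\tc(x_i)|$ exceeds a given bound $p(n)$. All terms may have further free variables.

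\paragraph*{Choices and linear algebra}
Fix, besides $p$, an exponent $\delta\ge0$ and a function $k(n)$. A set $Y$ of objects is \emph{narrow} if $|Y|\le n^\delta$. Otherwise it is \emph{symmetric} if it lies within one orbit of $\Aut(\fA)$, and \emph{wide} if it does not. We add two kinds of terms, which may be nested freely with the others. Each comes with an arbitrary function $\Omega$ whose values are pure sets. A value $x$ with $|\tc(x)|>p(n)$ is replaced by $\emptyset$.

A \emph{choice term} consists of terms $\mathsf{set}(x)$, $\mathsf{step}(x,y)$ and $\mathsf{out}(x)$. It generates a rooted tree whose nodes carry objects, called \emph{states}.
\begin{itemize}
\item The root has state $\emptyset$. A node with state $x$ is \emph{live} if its depth and $|\tc(x)|$ are at most $p(n)$. Other nodes are unlabelled leaves.
\item A live node has the \emph{choice set} $Y=\mathsf{set}(x)$, where an atom counts as empty. For each $y\in Y$ it has a child with state $\mathsf{step}(x,y)$. As an exception, it is a leaf if $Y$ is wide and $k(n)$ of its proper ancestors have wide choice sets.
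\item A live node is labelled with the kind of $Y$, and with $\mathsf{out}(x)$ if that is pure.
\end{itemize}
The value of the term is $\Omega$ applied to the isomorphism type of the labelled tree, with the states forgotten.

A \emph{linear-algebraic term} consists of terms for a set $Y$ and a pure set $Q$, and a formula $\varphi(y,y',z)$. (If $Q$ is not pure, the value is $\emptyset$.) The formula defines a $Y\times Y$ matrix $L_z$ of zeros and ones for each $z\in Q$. Two such families are \emph{similar} over a field $\bbF$ if one invertible linear map $\Theta\colon\bbF^Y\to\bbF^{Y'}$ satisfies $\Theta L_z=L'_z\Theta$ for all $z$. The value of the term is $\Omega$ applied to $Q$ and to the similarity classes of $(L_z)_{z\in Q}$ over all prime fields.

A \emph{program} is a sentence of this language together with $p$, $\delta$ and $k$. It is \emph{without symmetric choice} if symmetric sets are treated as wide. With $k(n)=n$ a program can order the atoms, and so it can define every isomorphism-closed class. Our results say that much less will not do.

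\begin{theorem}
\label{thm:main}
There is a polynomial-time decidable, isomorphism-closed class $\Kk$ of structures of a fixed signature that is not defined by any program with polynomial $p$, constant $k$ and $\delta<1/3$. For programs without symmetric choice this holds for all $\delta<1/2$.
\end{theorem}

The class $\Kk$ expresses the solvability of a linear system modulo a number given in unary.

\begin{theorem}
\label{thm:exp}
For every $\delta<1/3$ there is an $\varepsilon>0$ with the following property. No program with $p(n)\le 2^{n^\varepsilon}$ and $k(n)\le n^\varepsilon$, whose linear-algebraic terms ignore the similarity class over $\bbF_2$, decides $\Kk$ on the inputs with modulus $2$.
\end{theorem}

An \emph{oracle of degree $n^\delta$} tests whether a structure defined by the program belongs to some isomorphism-closed class, which need not be decidable. It answers only if the Gaifman graph of that structure has maximum degree at most $n^\delta$.

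\begin{corollary}
\label{cor:oracles}
For $\delta<1/2$, the class $\Kk$ is not definable in CPT with rank operators for all primes and all oracles of degree $n^\delta$. For $\delta<1/3$, witnessed symmetric choice may be added.
\end{corollary}

\begin{proof}
All three extensions can be simulated by programs with $k=0$. A matrix over a prime field can be padded to a square one and written as a linear combination of $0$-$1$-matrices. Its rank is then a similarity invariant.

For an oracle call, start a choice term at each element $b$ of the defined structure. Its state is a list beginning with $b$. Its choice set consists of the unlisted neighbours of the first listed element that has any, so it is narrow. A leaf outputs the component of $b$ as an ordered structure, and $\Omega$ returns the least output. This is a complete invariant of the component rooted at $b$. The multiset of these invariants is coded by a pure set and determines the structure up to isomorphism. A choice term with a single node applies the oracle to it.

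A witnessed symmetric choice operator \cite{LS22} becomes a choice term whose states record all previous stages. Its output term checks the witnessing automorphisms and evaluates the output formula. A wide set is not an orbit and cannot be witnessed, so $\Omega$ returns the error value if one occurs. Error values are carried along as tagged sets.
\end{proof}

\section{Previous work and the significance of narrow choices}

\paragraph*{Lower bounds for choiceless computation}
CPT defines the CFI query on ordered base graphs \cite{DRR08} and on base graphs with a preorder whose classes have logarithmic size \cite{PSS18}. It cannot construct the dual of a vector space \cite{Ros10}, nor such a preorder on a hypercube \cite{Pago21}. The separation from PTIME is due to OpenAI \cite{OAI1}. Both the hypercubes and the structures of \cite{OAI1} are connected and have at most logarithmic degree. Narrow choices order them completely from any starting point, so neither family can witness our theorems.

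Lichter \cite{Lic23} separated rank logic from PTIME by CFI structures over $\bbZ/2^q$, and this extends to all linear-algebraic operators \cite{DGL}. The strongest separation that we know of is the one for CPT with rank and witnessed symmetric choice \cite{Lean}. Corollary~\ref{cor:oracles} contains it as the case without oracles. We have not compared our treatment of these two operators with the proof in \cite{Lean}, and we claim no priority for that case.

\paragraph*{Choice operators and quantifiers}
Two forms of choice have been studied most. Symmetric choice \cite{GH98,DR03a,LS22} picks from orbits and is therefore useless on rigid structures. Unrestricted choice yields all of PTIME, but independence of the choices is undecidable \cite{DR03b}. Narrow choice can break genuine asymmetries, and we know of no earlier lower bound for CPT with counting that allows it, even from sets of size two. Corollary~\ref{cor:oracles} resembles Hella's theorem that quantifiers of bounded arity do not lift fixed-point logic to PTIME \cite{Hel96}. Arity is no restriction in CPT, which can turn tuples into new elements, and degree takes its place here.

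\paragraph*{Sources of the method}
From \cite{OAI1} we take the charged three-dimensional grid, and the idea of attaching to each square a group whose commutators produce the circulation around that square. Those groups are Heisenberg groups of constant size. We use large perfect groups, and the main new step is that these survive choices (Lemma~\ref{lem:choice}). The use of groups without small actions to accommodate finite choice recalls Mostowski's independence proofs \cite{Mos45}.

Our twisting of objects is a version of the forms and molecules of \cite{BGS99,DRR08}. The designs of Section~\ref{sec:linear} play the role of Lichter's blurrers \cite{Lic23}, and the other characteristics are handled by semisimplicity, as in \cite{DGP19}. Removing automorphisms by information that the logic cannot see goes back to multipedes \cite{GS96}.

\section{Charged grids with large index sets}
\label{sec:structures}

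The construction has parameters $N\ge2$, $q\ge2$ and $m=2^\ell\ge\max\{8,2^q\}$. Put $R=\bbZ/2^q$.

\paragraph*{The grid}
Let $X$ be the solid cubical grid with vertex set $[N]^3$, and fix a vertex $v_*$. Let $\sgn(v)$ be $1$ or $-1$ according as the coordinate sum of $v$ is odd or even, and orient each edge towards its odd end. A \emph{cell} is an edge or a unit square. A \emph{flag} is a pair $(e,f)$ of a square $f$ and one of its edges $e$. We regard it as a parallel copy of $e$.

A \emph{flow} is a map $g$ from the flags to an abelian group. Its boundary is
\[
\partial g(v)=\sgn(v)\sum_{(e,f):\,v\in e}g(e,f).
\]
This sum has at most $24$ terms, and $\sum_v\partial g(v)=0$. A \emph{circulation} is a flow with boundary zero. It \emph{belongs to} a cell $u$ if it is zero on all flags that do not have $u$ as an entry.

A \emph{window} is a vertex set $W=S^3$ with $S\subsetneq[N]$, and $|S|$ is its \emph{width}. A flow \emph{vanishes on} $W$ if it is zero on every flag whose edge meets $W$. Two flows \emph{agree on} $W$ if their difference vanishes on $W$. Let $X-W$ be the subcomplex induced by the vertices outside $W$.

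\begin{lemma}
\label{lem:grid}
For every window $W$, the complex $X-W$ is connected. Every circulation that vanishes on $W$ is a sum of circulations belonging to cells disjoint from $W$.
\end{lemma}

\begin{proof}
Let $E$ be the integral chain complex of the path on $[N]$ relative to its subgraph induced by $[N]\setminus S$. Then $H_0(E)=0$, since $S\ne[N]$, and $H_1(E)$ is free. A product of vertices and edges of the path meets $W$ exactly if each factor meets $S$. Hence the chain complex of the pair $(X,X-W)$ is $E\otimes E\otimes E$. By the K\"unneth formula its homology lies in degree $3$. As $X$ is contractible, the long exact sequence shows that $X-W$ is connected and that $H_1(X-W)=0$, with any coefficients.

Given a circulation that vanishes on $W$, add up its values over parallel flags. The result is a $1$-cycle of $X-W$, hence a combination of boundaries of squares disjoint from $W$. Subtract the corresponding circulations belonging to these squares. What remains vanishes on $W$ and has sum zero over the flags of each edge. So it is a sum of circulations belonging to edges disjoint from $W$.
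\end{proof}

\paragraph*{The equations}
For each cell $u$ take two \emph{index sets} $I_{u,0}$ and $I_{u,1}$, of \emph{side} $0$ and $1$. The index sets are pairwise disjoint copies of $\{0,\dots,m-1\}$. Let $J$ be the set of pairs $j=(i,b)$, where $i$ is any index and $0\le b<\ell$. We write $I^j_u$ for the index set of $u$ whose side is \emph{opposite} to that of $i$. The set $J$ serves only to defeat symmetric choice. In the \emph{reduced} construction, $J$ has a single element $j$, which involves no index, and $I_u^j=I_{u,0}$.

There is a variable $x_{j,e,f,i',i''}$ for each $j\in J$, each flag $(e,f)$, and all $i'\in I^j_e$ and $i''\in I^j_f$. Let $\tau\in R^J$. For each $j$, each vertex $v$, and each selection of one index $\iota(u)\in I^j_u$ per cell $u\ni v$, there is an equation over $R$:
\begin{equation}
\label{eq:system}
\sgn(v)\sum_{(e,f):\,v\in e}x_{j,e,f,\iota(e),\iota(f)}=
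\begin{cases}\tau_j&\text{if }v=v_*,\\0&\text{otherwise.}\end{cases}
\end{equation}
If we fix $j$ and one index for every cell of $X$, then the left-hand sides sum to zero over all $v$, while the right-hand sides sum to $\tau_j$. We call this \emph{summing over the grid}.

\paragraph*{The structures}
The atoms of $\fG_\tau$ are the indices, the \emph{literals} $(x,r)$ for variables $x$ and $r\in R$, and $2^{q-1}$ further atoms that form a unary relation $\mathsf{Mod}$. The other relations are as follows.
\begin{itemize}
\item $\mathsf{Succ}$ links $(x,r)$ to $(x,r+1)$.
\item $\mathsf{Idx}$ links each literal to the indices occurring in its variable, including the one in $j$. These lie in different index sets.
\item A total preorder, fixed independently of $\tau$, has as its classes the index sets, the single atoms of $\mathsf{Mod}$, and the sets of literals that share the flag, the number $b$, and the index set of the index in $j$. (In the reduced construction they share the flag.)
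\item For $h\le24$, the relation $\mathsf{Sat}_h$ contains the $h$-tuples of literals that form a satisfying assignment of one equation \eqref{eq:system}, listed in a fixed order of the flags.
\end{itemize}
Only the relations $\mathsf{Sat}_h$ depend on $\tau$. The number $n$ of atoms is at least $m$, and
\begin{equation}
\label{eq:size}
n=O(2^qN^6m^3\log m),\qquad\text{or } n=O(2^qN^3m^2)\text{ in the reduced construction.}
\end{equation}

An arbitrary structure of this signature belongs to $\Kk$ if $\mu=|\mathsf{Mod}|$ is positive and the following system is solvable modulo $\mu$. It has an unknown $y_\alpha$ for each atom, an equation $y_\beta=y_\alpha+1$ for each $(\alpha,\beta)\in\mathsf{Succ}$, and an equation $y_{\alpha_1}+\dots+y_{\alpha_h}=0$ for each tuple in some $\mathsf{Sat}_h$. This class is closed under isomorphism. It is in PTIME because linear systems over $\bbZ$ can be solved in polynomial time \cite{KB79}.

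Let $T$ be the abelian group of solutions of \eqref{eq:system} for $\tau=0$. An element $a\in T$ acts on every $\fG_\tau$ as the automorphism $(x,r)\mapsto(x,r+a_x)$. Define
\[
\tau^0_{(i,b)}=2^{q-1}\cdot(\text{bit $b$ of $i$}),\qquad \tau^1_j=\tau^0_j+2^{q-2}.
\]
In the reduced construction take $\tau^0=0$ and $\tau^1=2^{q-2}$.

\begin{lemma}
\label{lem:pair}
We have $\fG_{\tau^0}\in\Kk$ and $\fG_{\tau^1}\notin\Kk$. In the full construction both structures have automorphism group $T$.
\end{lemma}

\begin{proof}
The equations for $\mathsf{Succ}$ say that $y_{(x,r)}=r-z_x$ for some $z$. The others then say that $z$ solves \eqref{eq:system} modulo $2^{q-1}$. For $\tau^0$ we can take $z=0$. For $\tau^1$, summing over the grid gives the contradiction $0\equiv2^{q-2}$.

An automorphism induces a permutation $\sigma$ of the indices that preserves each index set. By the preorder, $\mathsf{Idx}$ and $\mathsf{Succ}$, it acts on literals as $(x,r)\mapsto(\sigma x,r+a_x)$ for some $a$. Since it preserves the $\mathsf{Sat}_h$, the vector $a$ solves \eqref{eq:system} with $\tau_{\sigma j}-\tau_j$ in place of $\tau_j$. Summing over the grid gives $\tau_{\sigma j}=\tau_j$ for all $j$. So $i$ and $\sigma i$ have the same bits for every index $i$. Hence $\sigma$ is the identity and $a\in T$.
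\end{proof}

From now on, flows take values in $R^J$. Let $G$ be the group of flows, $C$ the group of circulations, and $C_W$ the group of circulations vanishing on $W$. A flow $g$ permutes the atoms by adding $g(e,f)_j$ to the value of every literal of every variable $x_{j,e,f,i',i''}$. In this way $C$ is a subgroup of $T$. A window $W$ \emph{supports} an object if $C_W$ fixes it.

\section{Approximating stabilisers by perfect subgroups}
\label{sec:groups}

For each index set $I$, the alternating group $\Alt(I)$ acts on $\fG_0$ by renaming indices, and it normalises $T$. These groups commute with each other. Let $B_I\le T$ be generated by the elements $\sigma(a)-a$ with $\sigma\in\Alt(I)$ and $a\in T$. For a set $Z$ of index sets, put
\[
K_Z=\langle\,\Alt(I),\,B_I : I\notin Z\,\rangle\le\Aut(\fG_0).
\]
One should think of $Z$ as the index sets whose symmetry a program has broken.

Fix a number $M$ with $m\le M\le2^{\sqrt m}$, and put $\kappa=\lceil\log_mM\rceil$. We use that $\Alt(I)$ is a non-abelian simple group of order greater than $2^m$. It acts trivially on any set of fewer than $m$ points, because $m!/2>(m-1)!$.

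\begin{lemma}
\label{lem:quotient}
If $H\le B_I$ is $\Alt(I)$-invariant and has index at most $M$, then $H=B_I$. Hence, if $\Alt(I)$ fixes an object whose $B_I$-orbit has size at most $M$, then $B_I$ fixes it too.
\end{lemma}

\begin{proof}
The group $B_I/H$ is generated by at most $\log_2M$ elements, so it has at most $M^{\log_2M}\le2^m$ automorphisms. Thus $\Alt(I)$ acts trivially on it. It follows that $\sigma\mapsto(a\mapsto\sigma(a)-a+H)$ is a homomorphism from $\Alt(I)$ to the abelian group $\operatorname{Hom}(T,B_I/H)$. It must be trivial, so $H$ contains the generators of $B_I$. For the second claim, let $H$ be the stabiliser of the object in $B_I$.
\end{proof}

The next two lemmas say that an arbitrary choice breaks few index sets, and that a narrow or symmetric choice breaks none.

\begin{lemma}
\label{lem:support}
Let $Y$ be a $K_Z$-invariant set of at most $M$ objects. Every $y\in Y$ is fixed by $K_{Z'}$ for some $Z'\supseteq Z$ with $|Z'\setminus Z|\le\kappa$.
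\end{lemma}

\begin{proof}
List the index sets outside $Z$ as $I_1,I_2,\dots$, and let $O_h$ be the orbit of $y$ under $\Alt(I_1)\times\dots\times\Alt(I_h)$. The group $\Alt(I_{h+1})$ permutes the orbits of this product. If it moves $O_h$, then $|O_{h+1}|\ge m|O_h|$. This happens at most $\kappa$ times, and we add these index sets to $Z$.

Otherwise $\Alt(I_{h+1})$ acts on $O_h$ and commutes with a transitive group. All points of $O_h$ then have the same stabiliser in $\Alt(I_{h+1})$. This stabiliser is normal and has index at most $M$, so it is the whole group. By Lemma~\ref{lem:quotient}, $B_{I_{h+1}}$ also fixes $y$.
\end{proof}

\begin{lemma}
\label{lem:choice}
Let $Y$ be a $K_Z$-invariant set of at most $M$ objects. If $|Y|<m$, or if $Y$ lies within one orbit of $T$, then $K_Z$ fixes every element of $Y$.
\end{lemma}

\begin{proof}
Let $I\notin Z$ and $y\in Y$. If $|Y|<m$, then $\Alt(I)$ fixes $y$, and Lemma~\ref{lem:quotient} applies.

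In the second case all elements of $Y$ have the same stabiliser $H$ in the abelian group $T$. As $\Alt(I)$ preserves $Y$, it normalises $H$. As $B_I$ preserves $Y$, the index of $H\cap B_I$ in $B_I$ is at most $M$. So $B_I\le H$ by Lemma~\ref{lem:quotient}. For $\sigma\in\Alt(I)$ choose $a_\sigma\in T$ with $\sigma y=a_\sigma y$. Then, for all $a\in T$,
\[
\sigma(ay)=(\sigma(a)+a_\sigma)y=(a+a_\sigma)y.
\]
Thus $\Alt(I)$ acts on the orbit $Ty$ through an abelian group, and hence trivially.
\end{proof}

Pick one vertex in each cell. Let $W(Z)=S^3$, where $S$ consists of the coordinates of the vertices picked for the cells with an index set in $Z$. This set grows with $Z$. If $3|Z|<N$, it is a window of width at most $3|Z|$.

\begin{lemma}
\label{lem:window}
If $3|Z|<N$, then $C_{W(Z)}\le K_Z$. So $W(Z)$ supports every object fixed by $K_Z$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:grid} it suffices to treat a circulation $c$ that belongs to a cell $u$ disjoint from $W(Z)$ and is non-zero in only one coordinate $j\in J$. Then $I=I_u^j$ is not in $Z$. For $i\in I$, let $a_i$ equal $c$ on the variables of coordinate $j$ whose index for $u$ is $i$, and let it be zero elsewhere. An equation \eqref{eq:system} uses at most one index for $u$, so on its variables $a_i$ is either $c$ or zero. Hence $a_i\in T$.

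The group $\Alt(I)$ fixes $j$, because any index in $j$ is on the other side. So $\sigma(a_i)=a_{\sigma i}$, and $a_i-a_0\in B_I$ for all $i$. Since $2^q$ divides $m$, we obtain $c=\sum_ia_i=\sum_i(a_i-a_0)\in B_I$.
\end{proof}

\section{The Transfer Theorem}
\label{sec:transfer}

We compare each $\fG_\tau$ with the highly symmetric structure $\fG_0$. The \emph{reference evaluation} of a program is its evaluation on $\fG_0$, with orbits of $T$ in place of orbits of $\Aut(\fG_0)$ in the definition of symmetric sets. It is invariant under $T$ and all $\Alt(I)$.

Write $\mathbf 1_v$ for the indicator function of a vertex. A \emph{chart} on a window $W$ is a flow $g$ such that $\partial g=\tau\mathbf 1_{v_*}$ at all vertices of $W$. It maps the satisfying tuples of $\fG_0$ at these vertices onto those of $\fG_\tau$. A \emph{design of order $w$} for $\tau$ is an element of the group algebra $\bbF_2[G]$ with coefficient sum $1$ and the following property. For every window $W$ with at most $w$ vertices, once flows that agree on $W$ are identified, only charts on $W$ have non-zero coefficients.

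\begin{theorem}
\label{thm:transfer}
Consider a program in which variable-binding terms are nested at most $D$ deep. Suppose that $|\tc(x)|\le M$ for all values $x$ of terms in its reference evaluation, where $m\le M\le2^{\sqrt m}$. Put
\[
s=3\bigl(D(k(n)+2)+1\bigr)\kappa,
\]
and suppose that $n^\delta<m$ and $10s<N$. Let $\tau\in R^J$ satisfy two conditions:
\begin{enumerate}
\item $\Aut(\fG_\tau)=T$, unless the program is without symmetric choice;
\item $\tau$ has a design of order $(10s)^3$, unless all linear-algebraic terms ignore $\bbF_2$.
\end{enumerate}
Then the program accepts $\fG_\tau$ if and only if its reference evaluation accepts.
\end{theorem}

The designs are supplied by the following lemma, which is proved in Section~\ref{sec:linear}.

\begin{lemma}
\label{lem:design}
Let $P>w\ge1$, with $P$ a power of two. If $N$ is large enough in terms of $w$ and $P$, then every $\tau\in P^wR^J$ has a design of order $w$.
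\end{lemma}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:exp}]
By induction on terms, all values have transitive closures of size at most $(n+p(n))^c$, where $c\ge1$ depends only on the program. By Lemma~\ref{lem:pair}, it suffices to find parameters for which Theorem~\ref{thm:transfer} applies to both $\tau^0$ and $\tau^1$.

For Theorem~\ref{thm:main} we may take $M=n^{c}$, after increasing $c$ to a suitable integer. Whenever $n\le m^4$, we have $\kappa\le4c$, so $s$ is at most a constant $s_0$ of the program. Put $w=(10s_0)^3$, take a power of two $P>w$, and let $2^q=4P^w$. Both $\tau^0$ and $\tau^1$ are then multiples of $P^w$. Take $N>10s_0$ large enough for Lemma~\ref{lem:design}, and let $m$ tend to infinity. By \eqref{eq:size}, eventually $n\le m^4$, $M\le2^{\sqrt m}$ and $n^\delta<m$. For $\delta<1/2$ without symmetric choice, use the reduced construction.

For Theorem~\ref{thm:exp}, choose $0<\eta\le1/7$ with $\delta(3+7\eta)<1$. Put $\varepsilon=\eta/10$, $q=2$ and $N=\lceil m^\eta\rceil$. For large $m$ we have $n\le m^{3+7\eta}\le m^4$, and so $n^\delta<m$. With $M=(n+2^{n^\varepsilon})^c$ we get $\log M=O(m^{4\varepsilon})=o(\sqrt m)$ and $s=O(m^{8\varepsilon})=o(N)$. The modulus is $2^{q-1}=2$.
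\end{proof}

We now work in the setting of Theorem~\ref{thm:transfer}. A window is \emph{light} if its width is at most $s$. The \emph{join} of $S^3$ and $S'^3$ is $S^3\vee S'^3=(S\cup S')^3$. We only ever need joins of at most ten light windows. These are windows because $10s<N$, and they have at most $(10s)^3$ vertices.

\subsection{Twisting hereditarily finite sets}

A chart on $W'\supseteq W$ \emph{extends} a chart on $W$ if the two agree on $W$.

\begin{lemma}
\label{lem:charts}
If $g,g'$ are charts on $W$, then $g'$ agrees on $W$ with $g+c$ for some $c\in C$. Every chart on $W$ extends to every window $W'\supseteq W$.
\end{lemma}

\begin{proof}
Since $X-W$ is connected, every function on the vertices that is zero on $W$ and has sum zero is the boundary of a flow vanishing on $W$. For the first claim, apply this to $\partial(g'-g)$ and subtract the resulting flow from $g'-g$. For the second, apply it to $\tau\mathbf 1_{v_*}-\tau\mathbf 1_v-\partial g$ for some $v\notin W'$, and add the resulting flow to $g$.
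\end{proof}

An object $x$ is \emph{tame} if every member of $\tc(x)$ is supported by a light window. Since $T$ is abelian, objects in the same $T$-orbit have the same supports. For each tame $x$ fix a light supporting window $W_x$ that depends only on the $T$-orbit of $x$. For the literals of one variable, take a common window that meets the edge of this variable.

For a chart $g$ on a window containing $W_x$, define the \emph{twist} $g\star x$ by recursion. If $x$ is an atom, $g\star x=gx$. If $x$ is a set,
\[
g\star x=\{\,g'\star y : y\in x,\ g'\text{ is a chart on }W_x\vee W_y\text{ that agrees with $g$ on }W_x\,\}.
\]
Charts that agree on $W_x$ give the same twist. We regard $g\star x$ as an object over $\fG_\tau$.

\begin{lemma}
\label{lem:twist}
Let $x,y$ be tame and let $g$ be a chart on a window containing $W_x\vee W_y$.
\begin{enumerate}
\item $(g+c)\star x=g\star(cx)$ for $c\in C$, and $a(g\star x)=g\star(ax)$ for $a\in T$.
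\item $x=y$ if and only if $g\star x=g\star y$, and $y\in x$ if and only if $g\star y\in g\star x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part 1 holds for atoms because translations commute. It follows for sets by induction, since the chosen windows are constant on $T$-orbits.

In part 2 the forward implications hold by definition. We prove the converses by induction on the sum of the ranks of $x$ and $y$. Twists of atoms are atoms, twists of sets are sets, and $g$ permutes the atoms. This settles the case that $x$ is an atom, and equality if $y$ is one.

Suppose that $g\star y\in g\star x$. Then $g\star y=g'\star y'$ for some $y'\in x$ and some chart $g'$ on $W_x\vee W_{y'}$ that agrees with $g$ on $W_x$. Extend $g$ from $W_x\vee W_y$ to a chart $g_1$ on $W_x\vee W_y\vee W_{y'}$. On $W_x\vee W_{y'}$ the chart $g'$ agrees with $g_1+c$ for some $c\in C$. This $c$ vanishes on $W_x$, so $cx=x$. By part 1, $g_1\star y=g_1\star(cy')$. By induction, $y=cy'\in x$.

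Suppose that $x,y$ are sets with $g\star x=g\star y$, and let $z\in x$. Extend $g$ from $W_x\vee W_y$ to a chart $g_1$ on $W_x\vee W_y\vee W_z$. Then $g_1\star z\in g_1\star x=g_1\star y$, so $z\in y$ by induction. By symmetry, $x=y$.
\end{proof}

Now let $g$ be a chart on a window $W$ that merely supports the tame object $x$. Put $g\star x=g'\star x$, where $g'$ extends $g$ to $W\vee W_x$. Two such extensions differ there by an element of $C_W$, so this is well defined. Extending $g$ does not change $g\star x$. Lemma~\ref{lem:twist} therefore holds whenever the window of $g$ supports $x$ and $y$.

\begin{lemma}
\label{lem:bijection}
Let $g$ be a chart on a window $W$ that supports the tame set $x$.
\begin{enumerate}
\item The elements of $g\star x$ are the objects $g'\star y$, where $y\in x$ and $g'$ extends $g$ to a window supporting $y$.
\item For each $C_W$-orbit $O\subseteq x$ fix an extension $g_O$ of $g$ to $W\vee W_O$, where $W_O=W_y$ for $y\in O$. Then $\beta(y)=g_O\star y$, for $y\in O$, defines a bijection $\beta\colon x\to g\star x$.
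\item $|\tc(g\star x)|=|\tc(x)|$. If $x$ is pure then $g\star x=x$, and otherwise $g\star x$ is not pure.
\end{enumerate}
\end{lemma}

\begin{proof}
The objects in part 1 lie in $g\star x$ by Lemma~\ref{lem:twist}. Conversely, extend $g$ to $g_1$ on $W\vee W_x$. An element of $g\star x$ has the form $g'\star y$, where $y\in x$ and $g'$ agrees with $g_1$ on $W_x$. Extend $g_1$ to $g_2$ on $W\vee W_x\vee W_y$. On $W_x\vee W_y$ the chart $g'$ agrees with $g_2+c$ for some $c\in C_{W_x}$. So our element is $g_2\star(cy)$, and $cy\in x$.

For part 2, any extension of $g$ to $W\vee W_O$ agrees there with $g_O+c$ for some $c\in C_W$. With part 1 and Lemma~\ref{lem:twist}(1), this shows that $\beta$ is onto. If $\beta(y)=\beta(y')$, take an extension $g'$ of $g$ to $W\vee W_y\vee W_{y'}$. Then $g'\star(cy)=g'\star(c'y')$ for some $c,c'\in C_W$, so $y$ and $y'$ lie in the same orbit $O$. Applying Lemma~\ref{lem:twist}(2) to $g_O$ gives $y=y'$.

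By induction along membership chains, part 1 shows that $\tc(g\star x)$ consists of the objects $g'\star y$ with $y\in\tc(x)$ and $g'$ an extension of $g$ to $W\vee W_y$. In the step from $y$ to $y'\in y$, extend to $W\vee W_y\vee W_{y'}$ and then restrict, so that windows do not accumulate. Thus $\tc(g\star x)=g\star\tc(x)$. This gives the claim on sizes, and shows that an impure set stays impure. Pure sets are fixed, by induction on rank.
\end{proof}

\subsection{The case of linear-algebraic terms}
\label{sec:linear}

No single chart need be valid everywhere. In characteristic two we use a sum of flows whose errors cancel on every small window.

\begin{proof}[Proof of Lemma~\ref{lem:design}]
Write $\tau=P^w\rho$. The complete $(2P-1)$-ary tree of height $w$ is planar, so it is a minor of every large enough grid. Thus its nodes $b$ correspond to disjoint connected vertex sets $V_b$. Choose $v_b\in V_b$ adjacent to the set of the parent of $b$, and arbitrarily for the root. For a child $b'$ of $b$, let $\gamma_{b'}$ be a flow with boundary $\rho(\mathbf 1_{v_b}-\mathbf 1_{v_{b'}})$ along a path in $V_b\cup\{v_{b'}\}$.

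Write $[g]$ for the basis element of $\bbF_2[G]$ given by a flow $g$. Put $\Lambda_b=1$ for leaves. For a node $b$ of height $h\ge1$ with children $b_1,\dots,b_{2P-1}$, put
\[
\Lambda_b=E_P(\lambda_1,\dots,\lambda_{2P-1}),\qquad\lambda_i=[P^{h-1}\gamma_{b_i}]\,\Lambda_{b_i},
\]
where $E_P$ is the elementary symmetric polynomial of degree $P$. In characteristic two, $E_P$ equals $1$ whenever $P$ of its $2P-1$ arguments equal $1$. Indeed, it is then the coefficient of $\xi^P$ in the product of $(1+\xi)^P=1+\xi^P$ with a polynomial of degree below $P$ and constant term $1$.

Fix a window $W$, and identify flows that agree on $W$. This is a ring homomorphism on $\bbF_2[G]$. If $W$ meets no set in the subtree of $b$, then $\Lambda_b$ becomes $1$, by induction. Taking $W=\emptyset$ shows that all coefficient sums are $1$. We claim: \emph{if $b$ has height $h$ and $W$ meets at most $h$ sets in its subtree, then every flow that survives in $\Lambda_b$ has boundary $P^h\rho\mathbf 1_{v_b}$ at the vertices of $W$.}

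This is clear for leaves. Let $h\ge1$. If $W$ misses $V_b$, then at least $2P-1-h\ge P$ children have subtrees that $W$ misses. Their $\lambda_i$ become $1$, and hence so does $\Lambda_b$. The zero flow has the required boundary because $v_b\notin W$. If $W$ meets $V_b$, the induction hypothesis applies to every child. So the flows surviving in each $\lambda_i$ have boundary $P^{h-1}\rho\mathbf 1_{v_b}$ on $W$, and $\Lambda_b$ is a sum of products of $P$ such elements. This proves the claim.

For the root $b$, multiply $\Lambda_b$ by $[g]$ for a flow $g$ with boundary $\tau(\mathbf 1_{v_*}-\mathbf 1_{v_b})$. The result is the required design.
\end{proof}

\begin{lemma}
\label{lem:similar}
Let $g$ be a chart on a light window $W$ that supports the tame set $Y$. Let $(L_z)$ and $(L'_z)$ be families of square $0$-$1$-matrices indexed by $Y$ and by $g\star Y$. Suppose that
\[
L'_z(g'\star y,g'\star y')=L_z(y,y')
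\]
whenever $g'$ extends $g$ to a join of at most four light windows that supports $y$ and $y'$. Then the families are similar over every prime field other than $\bbF_2$. If $\tau$ has a design of order $(10s)^3$, they are similar over $\bbF_2$ too.
\end{lemma}

\begin{proof}
Take $\beta$ and the $g_O$ from Lemma~\ref{lem:bijection}. If $g'$ extends $g$ to a window supporting a $C_W$-orbit $O\subseteq Y$, then $y\mapsto g'\star y$ induces a $C_W$-equivariant isomorphism $\Theta_{g',O}\colon\bbF^O\to\bbF^{\beta(O)}$. For $c\in C_W$ we have $\Theta_{g'+c,O}=\Theta_{g',O}\circ c$. If the window supports $O_1$ and $O_2$, the hypothesis says that the corresponding blocks of the matrices satisfy
\begin{equation}
\label{eq:block}
L'_z[\beta(O_1),\beta(O_2)]\;\Theta_{g',O_2}=\Theta_{g',O_1}\;L_z[O_1,O_2].
\end{equation}
Comparing $g'$ with $g'+c$ shows that the $L_z$ commute with $C_W$.

\emph{Characteristic other than two.} By the Noether--Deuring theorem, similarity over an extension field implies similarity over the ground field. So let $\bbF$ be algebraically closed. Since $C_W$ is an abelian $2$-group, each $\bbF^O$ is the direct sum of its eigenspaces $\bbF^O_\chi$ for characters $\chi$ of $C_W$. For each $\chi$ that occurs, fix an orbit $O_\chi$ in which it occurs. On $\bbF^O_\chi$ put $\Theta=\Theta_{g',O}$, where $g'$ extends $g_{O_\chi}$ to $W\vee W_{O_\chi}\vee W_O$. Two such extensions differ there by some $c\in C_W$ that fixes $O_\chi$ pointwise, so that $\chi(c)=1$. Hence $\Theta$ is well defined. It is invertible, because it maps $\bbF^O_\chi$ isomorphically onto $\bbF^{\beta(O)}_\chi$. Given $O_1$, $O_2$ and $\chi$, we can use one extension of $g_{O_\chi}$ for both orbits. Then \eqref{eq:block} gives $L'_z\Theta=\Theta L_z$.

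\emph{Characteristic two.} Group the terms of the design according to their values on $W$. Some group has an odd number of terms, and these are charts on $W$. Keep only this group, and translate it by a circulation so that its terms agree with $g$ on $W$. Call the result $\Lambda$. For each of our windows $W'\supseteq W$, identifying flows that agree on $W'$ leaves an odd number of terms of $\Lambda$, and all of them are charts on $W'$ extending $g$.

On $\bbF_2^O$ let $\Theta$ be the sum of the maps $\Theta_{g',O}$ over the terms $g'$ left for $W'=W\vee W_O$. A larger window gives the same sum, since $\Theta_{g',O}$ depends only on the values of $g'$ on $W\vee W_O$. Summing \eqref{eq:block} over the terms left for $W\vee W_{O_1}\vee W_{O_2}$ gives $L'_z\Theta=\Theta L_z$. Finally, on $\bbF_2^O$ the map $\Theta$ is $\Theta_{g_O,O}$ composed with a sum of an odd number of elements of $C_W$. As $C_W$ is a $2$-group, this sum is a unit of $\bbF_2[C_W]$. So $\Theta$ is invertible.
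\end{proof}

\subsection{The induction over programs}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
Write $k=k(n)$. Suppose that $|Z|\le D(k+2)\kappa$, that $K_Z$ fixes $x$, and that $|\tc(x)|\le M$. Then $x$ is tame, by Lemma~\ref{lem:support} applied to $\tc(x)$ and by Lemma~\ref{lem:window}. Moreover, the light window $W(Z)$ supports $x$. We prove the following statement by induction on terms and formulas.

\begin{quote}
Let the reference evaluation call an expression that lies inside $d$ variable-binding terms, with arguments $\bar x$ and result $x$. Let $K_Z$ fix $\bar x$, where $|Z|\le d(k+2)\kappa$, and let $g$ be a chart on $W(Z)$. Then the result on $\fG_\tau$ with arguments $g\star\bar x$ is $g\star x$. For formulas, the truth values are equal.
\end{quote}
The twist $g\star x$ is defined, because $K_Z$ fixes $x$ by the invariance of the reference evaluation. The theorem is the case of the whole sentence, with $Z=\emptyset$ and $g=0$.

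\emph{Basic terms and formulas.} Equality is preserved by Lemma~\ref{lem:twist}. By Lemma~\ref{lem:bijection}, twisting commutes with $\mathsf{Pair}$, $\mathsf{Union}$, $\mathsf{Unique}$ and $\mathsf{Card}$, and it fixes $\emptyset$ and $\mathsf{Atoms}$. It fixes all atoms other than literals and shifts the literals of one variable by a common amount. So it preserves all input relations except possibly the $\mathsf{Sat}_h$. These are false on both sides unless the arguments are literals for the variables of one equation, say at the vertex $v$. In that case extend $g$ to a chart $g'$ on the join of $W(Z)$ with a light window containing $v$. The arguments are then shifted by $g'$, and $\partial g'(v)=\tau\mathbf 1_{v_*}(v)$. Hence $\mathsf{Sat}_h$ is preserved as well.

\emph{Comprehension.} Consider $\{t(y):y\in Y,\ \varphi(y)\}$, where $Y$ is the reference value of the range term. On $\fG_\tau$ the range is $g\star Y$. For each $y\in Y$, Lemma~\ref{lem:support} gives a set $Z_y\supseteq Z$ with at most $\kappa$ new members such that $K_{Z_y}$ fixes $y$. By Lemma~\ref{lem:bijection}(1), after extending and restricting charts, $g\star Y$ consists of the objects $g'\star y$, where $y\in Y$ and $g'$ extends $g$ to $W(Z_y)$. By induction, the result on $\fG_\tau$ is the set of all $g'\star t(y)$ for such $g'$ and for $y$ satisfying $\varphi$. Since $W(Z_y)$ supports $t(y)$, the same lemma shows that this set is $g\star x$.

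\emph{Iteration.} Every stage is fixed by $K_Z$. So the stages on $\fG_\tau$ are the twists of the reference stages by the one chart $g$. Equality of stages and the sizes of their transitive closures are preserved. The two iterations therefore end at the same time and in the same way.

\emph{Linear-algebraic terms.} By induction the index sets are $Y$ and $g\star Y$. The set $Q$ is either impure on both sides, or pure and the same on both. Let $y,y'\in Y$ and $g'$ be as in Lemma~\ref{lem:similar}. Two applications of Lemma~\ref{lem:support} give $Z'\supseteq Z$ with at most $2\kappa$ new members such that $K_{Z'}$ fixes $y$ and $y'$. Extend $g'$ to cover $W(Z')$ and restrict it to this window. The induction hypothesis for $\varphi$ now gives the hypothesis of Lemma~\ref{lem:similar}. So $\Omega$ returns the same pure set on both sides.

\emph{Choice terms.} We construct an isomorphism between the two labelled trees from the root downwards. With a reference node of state $x'$ we associate a set $Z'\supseteq Z$ and an extension $g'$ of $g$ to $W(Z')$. We maintain three conditions: $K_{Z'}$ fixes $x'$; the matching node on $\fG_\tau$ has state $g'\star x'$; and $|Z'\setminus Z|$ is at most $\kappa$ times the number of wide choices made so far. At the root take $Z'=Z$ and $g'=g$.

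By Lemma~\ref{lem:bijection}(3), either both nodes are live or neither is. If they are, the induction hypothesis shows that their choice sets are $Y$ and $g'\star Y$, and that their outputs contribute the same label. Let $\beta\colon Y\to g'\star Y$ be the bijection of Lemma~\ref{lem:bijection}. For $y,y'\in Y$ we can write $\beta(y)=g''\star(cy)$ and $\beta(y')=g''\star(c'y')$, with one chart $g''$ and $c,c'\in C$. By Lemma~\ref{lem:twist}, $\beta(y)$ and $\beta(y')$ lie in one $T$-orbit exactly if $y$ and $y'$ do. By condition 1 of the theorem, the two choice sets are therefore of the same kind.

If the nodes have children, we match the child for $y$ with the child for $\beta(y)$. The set $Y$ is $K_{Z'}$-invariant. If it is narrow, then $|Y|\le n^\delta<m$. If it is symmetric, it lies within a $T$-orbit. In both cases $K_{Z'}$ already fixes $y$, by Lemma~\ref{lem:choice}, and we put $Z_y=Z'$. If $Y$ is wide, we take $Z_y$ from Lemma~\ref{lem:support}. Extend the chart that defines $\beta(y)$ to cover $W(Z_y)$, and restrict it to this window. The resulting chart extends $g'$ and twists $y$ to $\beta(y)$. By the induction hypothesis for $\mathsf{step}$, the three conditions hold at the child.

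A branch contains at most $k$ wide choices, so $|Z'|\le|Z|+k\kappa$ throughout, as the induction hypothesis requires. The labelled trees are thus isomorphic, and $\Omega$ returns the same pure set on both.
\end{proof}

\section{Concluding remarks and future research}

Our results do not decide whether some logic captures PTIME. They show that one cannot obtain such a logic from CPT by any operation that narrow choices simulate, even in combination with symmetric choice and linear algebra over fields. The class $\Kk$ itself is defined by an operator for linear equations over the rings $\bbZ/2^q$. It would be interesting to find a PTIME query that resists narrow choices together with linear algebra over $\bbZ$.

Two features of the model are essential to the proof. First, choices are made one after another, and only pure sets leave a choice term. We do not allow a program to obtain, in one step, a choice function for a large unordered family of small sets. Second, symmetric choice refers to automorphisms of the input, and not to those of a structure interpreted in it.

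Finally, the right exponent is unknown. Choices from sets of size $n$ suffice for all of PTIME, and choices from sets of size $n^{1/2-\varepsilon}$ do not. Our construction stops at $1/2$ because each variable carries two indices. Is there an $\varepsilon>0$ such that choices from sets of size $n^{1-\varepsilon}$ suffice for every PTIME query?

\begin{thebibliography}{99}

\bibitem{BL83}
L. Babai and E. M. Luks. Canonical labeling of graphs. In \emph{STOC 1983}, pages 171--183.

\bibitem{BGS99}
A. Blass, Y. Gurevich, and S. Shelah. Choiceless polynomial time. \emph{Annals of Pure and Applied Logic}, 100:141--187, 1999.

\bibitem{CFI92}
J.-Y. Cai, M. F\"urer, and N. Immerman. An optimal lower bound on the number of variables for graph identification. \emph{Combinatorica}, 12:389--410, 1992.

\bibitem{DGL}
A. Dawar, E. Gr\"adel, and M. Lichter. Limitations of the invertible-map equivalences. arXiv:2109.07218.

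\bibitem{DGP19}
A. Dawar, E. Gr\"adel, and W. Pakusa. Approximations of isomorphism and logics with linear-algebraic operators. In \emph{ICALP 2019}. arXiv:1902.06648.

\bibitem{DR03a}
A. Dawar and D. Richerby. A fixed-point logic with symmetric choice. In \emph{CSL 2003}.

\bibitem{DR03b}
A. Dawar and D. Richerby. Fixed-point logics with nondeterministic choice. \emph{Journal of Logic and Computation}, 13(4), 2003.

\bibitem{DRR08}
A. Dawar, D. Richerby, and B. Rossman. Choiceless polynomial time, counting and the Cai--F\"urer--Immerman graphs. \emph{Annals of Pure and Applied Logic}, 152:31--50, 2008.

\bibitem{GH98}
F. Gire and H. K. Hoang. An extension of fixpoint logic with a symmetry-based choice construct. \emph{Information and Computation}, 144(1), 1998.

\bibitem{GG15}
E. Gr\"adel and M. Grohe. Is polynomial time choiceless? In \emph{Fields of Logic and Computation II}, pages 193--209. Springer, 2015.

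\bibitem{Gur88}
Y. Gurevich. Logic and the challenge of computer science. In \emph{Current Trends in Theoretical Computer Science}. Computer Science Press, 1988.

\bibitem{GS96}
Y. Gurevich and S. Shelah. On finite rigid structures. \emph{Journal of Symbolic Logic}, 61(2), 1996.

\bibitem{Hel96}
L. Hella. Logical hierarchies in PTIME. \emph{Information and Computation}, 129(1), 1996.

\bibitem{KB79}
R. Kannan and A. Bachem. Polynomial algorithms for computing the Smith and Hermite normal forms of an integer matrix. \emph{SIAM Journal on Computing}, 8(4), 1979.

\bibitem{Lean}
\emph{A Lean-verified proof that CPT+WSC+Rank is a proper subset of PTIME}. arXiv:2612.21673, 2026.

\bibitem{Lic23}
M. Lichter. Separating rank logic from polynomial time. \emph{Journal of the ACM}, 70(2), 2023. arXiv:2104.12999.

\bibitem{LS22}
M. Lichter and P. Schweitzer. Choiceless Polynomial Time with witnessed symmetric choice. In \emph{LICS 2022}. arXiv:2205.14003.

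\bibitem{Mos45}
A. Mostowski. Axiom of choice for finite sets. \emph{Fundamenta Mathematicae}, 33, 1945.

\bibitem{OAI1}
OpenAI. Choiceless polynomial time with counting does not capture polynomial time. Preprint, 23 September 2026. \url{https://github.com/openai/math}.

\bibitem{Pago21}
B. Pago. Choiceless computation and symmetry: Limitations of definability. In \emph{CSL 2021}, LIPIcs 183, article 33.

\bibitem{PSS18}
W. Pakusa, S. Schalth\"ofer, and E. Selman. Definability of Cai--F\"urer--Immerman problems in Choiceless Polynomial Time. \emph{ACM Transactions on Computational Logic}, 19(2), 2018.

\bibitem{Ros10}
B. Rossman. Choiceless computation and symmetry. In \emph{Fields of Logic and Computation}, LNCS 6300, pages 565--580. Springer, 2010.

\end{thebibliography}
\end{document}
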